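\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\du}{\circledast}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\END}{\operatorname{END}}
\newcommand{\Ind}{\operatorname{Ind}}
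\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Serre functors from arbitrary Verma supermodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Serre functor for a parabolic category $\cO$ of a
quasi-reductive Lie superalgebra can be built, using Harish-Chandra
bimodules, from any parabolic Verma supermodule $\Delta$. No condition
on the highest weight is needed if one tensors over the algebra of
$\mathrm{ad}$-finite endomorphisms of $\Delta$. For the original formula
of Mazorchuk and Miemietz, where one tensors over the enveloping algebra,
we give a necessary and sufficient condition. We turn this condition
into a complete list of highest weights for Verma supermodules over
$\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$ and $\q(n)$.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

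Category $\cO$ for a Lie superalgebra $\g$ usually has infinite global
dimension, but its perfect complexes still admit a Serre functor.
For semi-simple Lie algebras this functor was determined in \cite{BBM,MS}.
Mazorchuk and Miemietz \cite[Theorem~1]{MM} realized it, for a list of
classical Lie superalgebras, as the left derived of
\[
\rF_{\Delta}:=\cL({}_-,\Delta)^{\du}\otimes_{U}\Delta .
\]
Here $U=U(\g)$, the bimodule $\cL(M,N)$ consists of the
$\mathrm{ad}$-finite linear maps from $M$ to $N$, and $\du$ is the
restricted duality. The module $\Delta$ is a parabolic Verma supermodule.
Its highest weight has to be dominant, regular, strongly typical and
generic, and its highest weight space must not be stable under the
parity change $\Pi$.

Coulembier \cite{Co} later described the Serre functor by twisting
functors. Chen and Mazorchuk \cite[Subsection~3.1]{ChM} obtained a
bimodule description for all quasi-reductive $\g$. They replace $\Delta$
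by a regular dominant parabolic Verma module over $\g_0$, replace $U$ by
$U(\g_0)$, and twist by the one-dimensional module
$E:=S^{\mathrm{top}}(\g_1)^*$. In both bimodule descriptions the
auxiliary module is projective, and the proofs use the equivalence of
categories attached to it.

In the present article we show that the auxiliary module can be chosen
almost arbitrarily. Let $\p$ be a parabolic subalgebra with nilradical
$\fu$ and let $\Lambda$ be a coset of the integral weights. We call a
module in $\cO^{\p}_{\Lambda}$ {\em small} if its Gelfand--Kirillov
dimension is less than $\dim\fu_0$, and {\em torsion-free} if it has no
nonzero small submodule.

\begin{theorem}\label{t1}
Let $\g$ be quasi-reductive and let $M\in\cO^{\p}_{\Lambda}$ be nonzero
and torsion-free, for example, any parabolic Verma supermodule. Then the
left derived of
\[
E\otimes\cL({}_-,M)^{\du}\otimes_{\cL(M,M)}M
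\]
is a Serre functor on the perfect complexes over $\cO^{\p}_{\Lambda}$.
\end{theorem}

Under the hypotheses of \cite{MM} the module $E$ is trivial and $U$ maps
onto $\cL(\Delta,\Delta)$, see \cite[Subsection~5.3]{MM}. Hence
Theorem~\ref{t1} contains their theorem, and removes all its conditions
on the highest weight.

One would like to keep the tensor product over $U$ as well. This is not
always possible, and our second result determines exactly when it is, for
Verma supermodules. Let $\Delta(V)$ be the Verma supermodule induced from
a simple module $V$ of weight $\lambda$ over the Cartan subalgebra.

\begin{theorem}\label{t2}
Let $\Delta=\Delta(V)$, with $\lambda$ arbitrary, and let $\Lambda$ be
the coset of $\lambda$.
\begin{enumerate}[$($a$)$]
\item Let $\g$ be $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$ or
$F(4)$, with any Borel subalgebra. The left derived of $\rF_{\Delta}$ is
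a Serre functor on the perfect complexes over $\cO_{\Lambda}$ if and
only if
\begin{itemize}
\item[$(*)$] no root is the sum of two, possibly equal, odd positive
roots orthogonal to $\lambda+\rho$.
\end{itemize}
\item Let $\g=\q(n)$. The left derived of $\Pi^n\circ\rF_{\Delta}$ is a
Serre functor on the perfect complexes over $\cO_{\Lambda}$ if and only
if the number of nonzero $\lambda_i$ is even and
\begin{itemize}
\item[$(*)$] there are no $i<j<k$ with
$\lambda_i=-\lambda_j=\lambda_k\neq0$.
\end{itemize}
\end{enumerate}
\end{theorem}

In particular, dominance plays no role, and $(*)$ holds whenever
$\lambda+\rho$ is regular, however atypical it is. For $\gl(m|n)$ with
the standard Borel subalgebra it holds for every $\lambda$.

For parabolic categories we extend the original formula as follows. Let
$\Delta^{\p}(V)$ be the maximal quotient of $\Delta(V)$ in $\cO^{\p}$.
Call $\lambda$ {\em separated} if $\lambda+\gamma\notin W\cdot\lambda$
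for all weights $\gamma$ of $\bigoplus_{k\geq1}\bigwedge^k\n_1^-$, where
the dot-action is that of $\g_0$. Generic weights in the sense of
\cite{MM} are separated.

\begin{theorem}\label{t3}
Let $\g$ be quasi-reductive, let $\lambda$ be regular, dominant and
separated, and let $\Delta=\Delta^{\p}(V)\neq0$. Denote by $\nu$ the
Nakayama functor on $\cO^{\p}_{\Lambda}$, where $\lambda\in\Lambda$. Then
\[
E\otimes\rF_{\Delta}\cong
\begin{cases}\nu,&\Pi V\not\cong V;\\
\nu\oplus\Pi\nu,&\Pi V\cong V.\end{cases}
\]
If $\g_1$ is a self-dual $\g_0$-module, the conditions on $\lambda$ hold
as soon as $\re\langle\lambda+\rho,\alpha^{\vee}\rangle>0$ for all
positive roots $\alpha$ of $\g_0$.
\end{theorem}

All three theorems rest on Proposition~\ref{p6}, which says that formulae
of this kind are equivalent to a double centralizer property of a single
bimodule. For Theorem~\ref{t1} this property comes from the theory of
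maximal orders. Theorem~\ref{t3} uses Gorelik's idea of a perfect mate
\cite{Go}. For Theorem~\ref{t2} we use an algebraic version of Bruhat's
classical estimate for intertwining operators between principal series.

Section~\ref{s2} contains preliminaries. In Section~\ref{s3} we establish
the criterion and prove Theorems~\ref{t1} and~\ref{t3}.
Section~\ref{s4} is devoted to Theorem~\ref{t2}, and Section~\ref{s5} to
examples.

\section{Category $\cO$ and Harish-Chandra bimodules}\label{s2}

\subsection{Conventions}\label{s2.1}

We work over $\C$. Modules are supermodules, and the sign rule is in
force. We write $\Hom$ for even morphisms, and $\HOM$, $\END$ for
morphisms of both parities. The subscript $\text{-}S$ refers to right
$S$-modules. Elements of the endomorphism ring of a left module are
written on the right, so that they commute with the action without signs.

\subsection{Category $\cO$}\label{s2.2}

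Let $\g$ be {\em quasi-reductive}, that is, $\g$ is finite dimensional,
$\g_0$ is reductive and $\g_1$ is semi-simple over $\g_0$. Set
$U_0=U(\g_0)$. Fix a Cartan subalgebra $\h_0\subset\g_0$ with Weyl group
$W$ and centralizer $\h$ in $\g$. An element of $\h_0$ with real
eigenvalues on $\g$ defines a parabolic decomposition $\g=\fu^-\oplus\p$.
A sufficiently general such element $H$ defines a triangular
decomposition $\g=\n^-\oplus\h\oplus\n$. We fix one, set
$\fb=\h\oplus\n$, and assume $\p\supset\fb$. Let $\rho_i$ be half the sum
of the weights of $\n_i$, and $\rho=\rho_0-\rho_1$.

Let $\cF$ be the category of finite dimensional $\g$-modules which are
semi-simple over $\g_0$. Their weights are called {\em integral}. For a
coset $\Lambda$ of the integral weights, $\cO^{\p}_{\Lambda}$ is the
category of finitely generated, $\h_0$-diagonalizable, locally
$\p$-finite $\g$-modules with weights in $\Lambda$. We assume that it is
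nonzero, and omit $\p$ if $\p=\fb$. A tilde indicates the corresponding
category or Verma module for $\g_0$, and $\star$ is the usual duality.
A {\em parabolic Verma supermodule} is a module induced from a nonzero
finite dimensional $\h_0$-diagonalizable $\p$-module. It is free over
$U(\fu_0^-)$ and hence torsion-free.

For every finite dimensional Lie superalgebra $\mathfrak{a}$ we have, by
\cite[Theorem~2.2]{BF},
\begin{equation}\label{e1}
\Ind_{\mathfrak{a}_0}^{\mathfrak{a}}N\cong
\Coind_{\mathfrak{a}_0}^{\mathfrak{a}}
\big(S^{\mathrm{top}}(\mathfrak{a}_1)\otimes N\big).
\end{equation}
Consequently, injectives in $\cO^{\p}_{\Lambda}$ have finite projective
dimension, and projectives have finite injective dimension. The
{\em Nakayama functor} $\nu$ is the right exact functor with natural
isomorphisms $\Hom(N,\nu P)\cong\Hom(P,N)^*$ for projective $P$. Its left
derived is a Serre functor on perfect complexes, see
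\cite[Subsections~2.3 and~5.2]{MM} and \cite{ChM}. Serre functors are
unique. So the left derived of a right exact functor is a Serre functor
if and only if that functor is isomorphic to $\nu$.

\subsection{Bimodules}\label{s2.3}

Consider bimodules over superalgebras equipped with homomorphisms from
$U_0$. Such a bimodule $X$ is {\em admissible} if, for the adjoint action
of $\g_0$, it is a direct sum of simple finite dimensional modules with
finite multiplicities. Let $X^{\du}$ be the sum of the duals of the
isotypic components. Then $\du$ is an exact involutive duality.
For $M,N$ in category $\cO$ of $\g$ or $\g_0$, the sum $\cL(M,N)$ of all
simple finite dimensional adjoint submodules of $\HOM_{\C}(M,N)$ is
admissible.

Let $X,X',X''$ be admissible, with $X$ finitely generated as a right
$S$-module. Then $X$ is generated by a finite dimensional
$\mathrm{ad}$-stable subspace $Y$. So $X\otimes_SX'$ is a quotient of
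$Y\otimes X'$, and $\HOM_{\text{-}S}(X,X'')$ embeds into
$\HOM_{\C}(Y,X'')$. Both are therefore admissible. Taking
$\mathrm{ad}$-finite vectors in the usual adjunction gives
\begin{equation}\label{e2}
(X\otimes_SX')^{\du}\cong\HOM_{\text{-}S}(X,(X')^{\du}).
\end{equation}
The same holds with left and right interchanged.

Choose a regular dominant $\lambda_0\in\Lambda$ such that the parabolic
Verma module $D=\tilde\Delta^{\p}(\lambda_0)$ is nonzero. The algebra
$R:=U_0/\mathrm{Ann}\,D$ equals $\cL(D,D)$, see \cite[6.9]{Ja}. The
functor
\[
M\mapsto B_M:=\cL(D,M)
\]
is an equivalence from $\cO^{\p}_{\Lambda}$ to the category of finitely
generated admissible $U$-$R$-bimodules, with inverse ${}_-\otimes_RD$.
The same holds for $\g_0$. See \cite[Theorem~5.9]{BG},
\cite[Theorem~3.1]{MiSo} and \cite[Section~2]{ChM}. These bimodules have
finite length and are finitely generated on either side. Every
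projective $P$ is a summand of some $\Ind_{\g_0}^{\g}(Y\otimes D)$ with
$Y$ finite dimensional, so $B_P$ is a projective right $R$-module.
Finally, composition of maps gives an isomorphism
\begin{equation}\label{e3}
\cL(M,N)\cong\HOM_{\text{-}R}(B_M,B_N),
\end{equation}
whose inverse is $f\mapsto f\otimes\mathrm{id}_D$.

\section{Serre functors and double centralizers}\label{s3}

\subsection{The Nakayama functor}\label{s3.1}

By \eqref{e2} and \eqref{e3} we have natural bimodule isomorphisms
\begin{equation}\label{e4}
\cL(N,M)^{\du}\cong B_N\otimes_RB_M^{\du},\qquad
\HOM_{\text{-}R}(B_M,R^{\du})\cong B_M^{\du}.
\end{equation}
Define a right exact functor by $\rS N:=B_N\otimes_RR^{\du}\otimes_RD$.
If $P$ is projective, then $B_P$ is finitely generated projective over
$R$, and hence
\begin{equation}\label{e5}
\cL(N,\rS P)\cong B_P\otimes_R\HOM_{\text{-}R}(B_N,R^{\du})
\cong B_P\otimes_RB_N^{\du}\cong\cL(P,N)^{\du}.
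\end{equation}
By \eqref{e4}, $\rS\cong\cL({}_-,D)^{\du}\otimes_{U_0}D$. So the next
statement is the theorem of Chen and Mazorchuk \cite[Subsection~3.1]{ChM}.
We include a short proof.

\begin{proposition}\label{p4}
The module $E$ extends to $\g$, and $E\otimes\rS\cong\nu$.
\end{proposition}

\begin{proof}
By \eqref{e1}, projectives and injectives in $\cF$ coincide. So the
injective hull $Q$ of the trivial module has a simple top $L$. For a
simple finite dimensional $\g_0$-module $Y$, the multiplicity of $Q$ in
$\Coind Y\cong\Ind(E\otimes Y)$ equals both $\dim\Hom_{\g_0}(\C,Y)$ and
$\dim\Hom_{\g_0}(E\otimes Y,L)$. Thus $L$ restricts to $E$. Fix a
surjection $\pi:Q\to E$.

Let $X$ be a direct sum of injectives from $\cF$, with finite
multiplicities. Given $f:X\to E$ and $g:\C\to X$, extend $g$ to
$g':Q\to X$ and write $fg'=\langle f,g\rangle\pi$. Any map $g'':Q\to X$
with $fg''\neq0$ is a split monomorphism. Therefore $\langle f,g\rangle$
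does not depend on the extension. This pairing is natural in $X$. It is
perfect, as one sees for indecomposable $X$.

For projective $P$ the adjoint $\g$-module $X=\cL(P,N)$ is of this form,
because $\Hom_{\g}({}_-,X)\cong\Hom_{\g}({}_-\otimes P,N)$ is exact on
$\cF$. Using \eqref{e5} we obtain natural isomorphisms
\[
\Hom_{\g}(N,E\otimes\rS P)\cong\Hom_{\g}(E^*,X^{\du})
\cong\Hom_{\g}(X,E)\cong\Hom_{\g}(\C,X)^*.
\]
The last space is $\Hom_{\g}(P,N)^*$.
\end{proof}

Applying this to $\g_0$ gives the following.

\begin{lemma}\label{l5}
For projective $P\in\tilde\cO^{\p}_{\Lambda}$ and
$M\in\cO^{\p}_{\Lambda}$ we have
$\cL(M,P^{\star})\cong B_P\otimes_RB_M^{\du}$ as $U_0$-$U$-bimodules.
In particular, $\cL(M,D^{\star})\cong B_M^{\du}$.
\end{lemma}

\begin{proof}
For $\g_0$ we have $\rS P\cong\nu P\cong P^{\star}$. The first two
isomorphisms in \eqref{e5}, with $N=M$, respect the right action of $U$.
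\end{proof}

\subsection{The criterion}\label{s3.2}

\begin{proposition}\label{p6}
Let $M\in\cO^{\p}_{\Lambda}$, let $A$ be $U$ or $\cL(M,M)$, and set
$C=\END_A(B_M)$. Then, naturally in $N$,
\[
\cL(N,M)^{\du}\otimes_AM\cong B_N\otimes_RC^{\du}\otimes_RD.
\]
The left derived of $E\otimes\cL({}_-,M)^{\du}\otimes_AM$ is a Serre
functor if and only if the natural map $R\to C$ is bijective.
\end{proposition}

\begin{proof}
Write $B=B_M$. The bimodule $C$ is admissible and embeds, as a right
$R$-module, into a finite sum of copies of $B$. Hence $C$ and $C^{\du}$
have finite length. The mirror image of \eqref{e2} gives
$B^{\du}\otimes_AB\cong C^{\du}$. Since $M\cong B\otimes_RD$, the first
claim follows from \eqref{e4}. If $C=R$, the functor is $\rS$, and
Proposition~\ref{p4} applies.

Conversely, suppose that the functor is isomorphic to $\rS$. Evaluation
at $N=\Ind D$ gives
$U\otimes_{U_0}C^{\du}\cong U\otimes_{U_0}R^{\du}$. The right hand side
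is a faithful right $R$-module, so $R\to C$ is injective. Comparing
lengths, we get $U\otimes_{U_0}(C/R)^{\du}=0$, that is, $C=R$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{s3.3}

We are free to choose $\lambda_0$, and we take it to be a character of
$\p_0$. Then $D$ is free of rank one over $U(\fu_0^-)$. It is the module
of delta functions at a point for a sheaf $\mathcal{D}$ of twisted
differential operators on the partial flag variety $\mathcal{B}$ of
$\p_0$. The algebra $\Gamma(\mathcal{B},\mathcal{D})$ contains the image
of $U_0$ and acts faithfully on $D$ by $\mathrm{ad}$-finite maps. So it
equals $R$. The structure sheaf of $T^*\mathcal{B}$ has no higher
cohomology, so for the order filtration
$\mathrm{gr}\,R=\C[T^*\mathcal{B}]$, see \cite[Section~1]{BB}. This is a
finitely generated normal domain. By \cite[5.1.6]{MR}, $R$ is a
noetherian domain and a maximal order. By \cite[5.1.4]{MR}, the latter
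means:
\begin{itemize}
\item[(M)] for every nonzero two-sided ideal $J\subset R$, each
endomorphism of $J$ as a left (right) module is right (left)
multiplication by an element of $R$.
\end{itemize}

\begin{lemma}\label{l7}
A module $M\in\cO^{\p}_{\Lambda}$ is small if and only if $B_M$ is a
torsion right $R$-module. In this case $B_MJ=0$ for a nonzero ideal $J$.
Consequently, $M$ is torsion-free if and only if $B_M$ is.
\end{lemma}

\begin{proof}
If $B_M$ is torsion, finitely many left generators of $B_M$ have a common
nonzero right annihilator. So $B_MJ=0$ for a nonzero ideal $J$. Then $M$
is a quotient of $Y\otimes D/JD$ with $Y$ finite dimensional, and $D/JD$
is small. If $B_M$ is not torsion, then $\HOM_{\text{-}R}(B_M,R)\neq0$.
By \eqref{e3}, there is a nonzero $\g_0$-map $Y\otimes M\to D$ for some
finite dimensional $Y$, so $M$ is not small. The last claim holds because
the torsion part of $B_M$ is a subbimodule.
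\end{proof}

Now let $M\neq0$ be torsion-free, $B=B_M$ and
$A=\cL(M,M)=\END_{\text{-}R}(B)$. We show that $C=R$ by a classical
argument for maximal orders, compare \cite{Cz}. Being finitely generated
and torsion-free, $B$ embeds into a free right $R$-module. The elements
$\phi(x)$, with $\phi\in\HOM_{\text{-}R}(B,R)$ and $x\in B$, span a
nonzero ideal $J$. Let $t\in C$. For $b\in B$ the map $y\mapsto b\phi(y)$
lies in $A$, so $(b\phi(x))t=b\phi(xt)$. This means that
\[
\phi(x)\,t=\phi(xt)\qquad\text{in }C.
\]
Hence $Jt\subset J$. By (M) there is $r\in R$ with $J(t-r)=0$. The
displayed identity gives $\phi(x(t-r))=0$ for all $\phi$ and $x$, so
$t=r$. Theorem~\ref{t1} now follows from Proposition~\ref{p6}.\qed

\subsection{Proof of Theorem~\ref{t3}}\label{s3.4}

This time we take $\lambda_0=\lambda$. Over $\g_0$, the module
$\Delta(V)$ is filtered by the modules
$V\otimes\tilde\Delta(\lambda+\gamma)$, where $\gamma$ runs through the
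weights of $\bigwedge\n_1^-$. Let $e$ be the projection onto the
generalized $\g_0$-central character of $D$. As $\lambda$ is separated,
$e\Delta(V)=V\otimes\tilde\Delta(\lambda)$. Passing to the maximal
locally $\p_0$-finite quotient commutes with restriction to $\g_0$, so
$e\Delta=V\otimes D$. This summand generates $\Delta$. Hence
$eB=V\otimes R$ generates $B=B_{\Delta}$ over $U$, and restriction embeds
$C=\END_U(B)$ into $\END_{U_0}(eB)=\END_{\C}(V)\otimes R$.

The operators $eue$, $u\in U$, form a $U_0$-subbimodule $X$ of
$\cL(e\Delta,e\Delta)=\END_{\C}(V)\otimes R$. Their action on $eB$
commutes with $C$. Let $u\in U(\h)$ act on $V$ as $u_V$, and let
$v\in D$ be a highest weight vector. The submodule $X\otimes_RD$ of
$\END_{\C}(V)\otimes D$ contains $eue\otimes v=u_V\otimes v$, and hence
$u_V\otimes D$. Applying $\cL(D,{}_-)$ gives $u_V\otimes1\in X$. It
follows that $C\subset\END_{\h}(V)\otimes R$. The opposite inclusion is
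clear. By Schur's lemma, $C$ is $R$ if $\Pi V\not\cong V$, and
$R\oplus\Pi R$ otherwise. Propositions~\ref{p4} and~\ref{p6} give the
formula.

For the last claim put $\xi=\lambda+\rho$. Since $\g_1$ is self-dual, the
weights $\sigma=\rho_1+\gamma$ form a $W$-stable set. On this set,
$\sigma(H)$ attains its maximum only at $\rho_1$, which comes only from
$\bigwedge^0\n_1^-$. In particular,
$\langle\rho_1,\alpha^{\vee}\rangle\geq0$ for positive $\alpha$, so
$\lambda$ is regular and dominant. Suppose that
$w(\xi+\sigma)=\xi+\rho_1$. We have $(w\sigma)(H)\leq\rho_1(H)$, and
$\re(w\xi)(H)<\re\xi(H)$ unless $w=1$. So $w=1$ and $\sigma=\rho_1$.
Thus $\lambda$ is separated.\qed

\section{Verma supermodules for basic and queer Lie superalgebras}\label{s4}

\subsection{Setup}\label{s4.1}

In this section $\g$ is as in Theorem~\ref{t2} and $\p=\fb$. We refer to
the algebras in part (a) as {\em basic}. Here $E$ is trivial in the basic
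case, and $E\otimes{}_-\cong\Pi^n$ for $\q(n)$. Isomorphisms are
understood up to parity change. Let $\Phi^+$ be the set of positive
roots, put $\xi=\lambda+\rho$, and write $\Delta=\Delta[\xi]$. In the
basic case $\Phi_{\xi}$ is the set of roots orthogonal to $\xi$, and
$\Phi_{\xi}^+=\Phi_{\xi}\cap\Phi^+$. For a standard Levi subalgebra $\fl$
we write $\Delta_{\fl}$ for its Verma supermodule induced from $V$.

Choose $\lambda_0$ with
$\re\langle\lambda_0+\rho_0,\alpha^{\vee}\rangle>0$ for all even positive
$\alpha$. Let $\chi$ be the central character of $D$, so that
$R=U_0/U_0\ker\chi$. For a nonzero torsion-free $M$ set
\[
C_M=\END_U(B_M),\qquad \tau_M=C_M\otimes_RD\in\tilde\cO_{\Lambda}.
\]
By Lemma~\ref{l7}, $\tau_M$ is torsion-free. Let $d(M)$ be the number of
its composition factors which are not small. Call $M$ {\em balanced} if
$C_M=R$. By Proposition~\ref{p6} this does not depend on the regular
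dominant weight $\lambda_0$, and we have to determine when $\Delta$ is
balanced.

For $\q(n)$, if the number of nonzero $\lambda_i$ is odd, then $V$ has an
odd automorphism and $\Delta$ is not balanced. From now on we assume that
this number is even. Then $\END_{\h}(V)=\C$, and it remains to prove, in
all cases, that $\Delta$ is balanced if and only if $(*)$ holds.

\begin{lemma}\label{l8}
Let $M$ be nonzero and torsion-free.
\begin{enumerate}[$($a$)$]
\item $M$ is balanced if and only if $d(M)=1$.
\item If $M'\subset M$ and $M/M'$ is small, then $d(M')=d(M)$.
\item If $N\in\tilde\cO_{\Lambda}$ is annihilated by $\ker\chi$, then
\[
\HOM_{\g_0}(N,\tau_M)\cong\HOM_{\g}(B_M\otimes_RN,M).
\]
For balanced $M$ this isomorphism is $f\mapsto\mathrm{id}\otimes f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=B_M$ and $C=C_M$. The module $D$ has exactly one composition
factor which is not small. If $d(M)=1$, then $CJ\subset R$ for a nonzero
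ideal $J$, by Lemma~\ref{l7}. So $CJ$ is an ideal of $R$, stable under
left multiplication by $C$. By (M), for $t\in C$ there is $r\in R$ with
$(t-r)CJ=0$. As $B$ is torsion-free, $t=r$. This proves (a).

For (b), choose $J\neq0$ with $BJ\subset B_{M'}$ and consider the maps
\[
C_M\longrightarrow\HOM_U(B_{M'},B)\longleftarrow C_{M'}.
\]
The kernel and cokernel of the first are killed by $J$ on the left. The
second is injective, with cokernel killed by $J$ on the right. A bimodule
which is finitely generated on both sides has the same Gelfand--Kirillov
dimension on both sides \cite[Corollary~5.4]{KL}. So all these kernels
and cokernels are torsion on the right, and (b) follows from
Lemma~\ref{l7}.

Claim (c) is the adjunction
$\HOM_{R\text{-}R}(B_N,C)\cong\HOM_{U\text{-}R}(B\otimes_RB_N,B)$.
\end{proof}

\subsection{Twisted Verma supermodules}\label{s4.2}

Let $s$ be the reflection in a simple root $\alpha$ of $\g_0$, and let
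$f\in\g_0$ be a root vector for $-\alpha$. Arkhipov's twisting functor
$\rT_s$ takes the cokernel of the map from a module to its localization
at $f$, and twists it by an inner automorphism representing $s$. For
$w\in W$, the functor $\rT_w$ is the composition along a reduced
expression. We need the following standard properties, see
\cite[Section~6]{AL}, \cite[Sections~2--4]{AS} and \cite[Section~5]{CoM}.
None of them requires integrality of weights.
\begin{enumerate}[(T1)]
\item $\rT_w$ commutes naturally with tensoring by finitely generated
admissible bimodules, with $U$ or $U_0$ acting on either side. It also
commutes with parabolic induction from a standard Levi subalgebra whose
Weyl group contains $w$.
\item $\rT_wD\cong\tilde\Delta(w\cdot\lambda_0)$.
\item On $\tilde\cO$, the functor $\star\,\rT_{w^{-1}}\star$ is right
adjoint to $\rT_w$.
\item Let $\fm=\n_0^-\cap w^{-1}\n_0$. Up to the twist by $w$, the
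functor $\rT_w$ is a composition $\mathrm{Q}$ of cokernels of
localizations at the root vectors of $\fm$. So $\mathrm{Q}$ is defined
for all subalgebras containing $\fm$, and commutes with restriction and
induction between them. The $\fm$-module $\mathrm{Q}\,U(\fm)$ is the
graded dual of $U(\fm)$, with socle of weight minus the sum of the roots
of $\fm$.
\end{enumerate}
By (T1) and (T2),
\begin{equation}\label{e6}
\rT_wM\cong B_M\otimes_R\tilde\Delta(w\cdot\lambda_0).
\end{equation}
For the longest element of $W$, a version of the next lemma underlies
the Ringel duality of \cite{CCC}.

\begin{lemma}\label{l9}
\begin{enumerate}[$($a$)$]
\item $\rT_w\Delta[\xi]$ has the same character as $\Delta[w\xi]$.
\item If $\HOM_{\g}(\Delta,\rT_w\Delta)\neq0$, then $w\xi-\xi$ is a sum
of roots from $\Phi^+\cap w\Phi^+$.
\item Let $\fl$ be a standard Levi subalgebra, and let $w$ be the longest
element of its Weyl group. Assume that $w\xi=\xi$ and that $w$ makes all
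positive roots of $\fl$ negative. Then $\rT_w\Delta$ is parabolically
induced from $\Delta_{\fl}^{\star}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathfrak{a}=\n^-\cap w^{-1}\n$, so that $\mathfrak{a}_0=\fm$. As a
module over $\h_0\ltimes\mathfrak{a}$, we have
$\Delta\cong U(\mathfrak{a})\otimes U(\n^-\cap w^{-1}\n^-)\otimes V$,
where $\mathfrak{a}$ acts on the first factor only. By (T4) and
\eqref{e1},
\[
\mathrm{Q}\,U(\mathfrak{a})\cong
\Ind_{\fm}^{\mathfrak{a}}\mathrm{Q}\,U(\fm)\cong
\Coind_{\fm}^{\mathfrak{a}}\big(S^{\mathrm{top}}(\mathfrak{a}_1)
\otimes\mathrm{Q}\,U(\fm)\big),
\]
compatibly with $\h_0$. So the $\mathfrak{a}$-invariants of this module
are one-dimensional. Their weight is the sum of the odd roots of
$\mathfrak{a}$ minus the sum of its even roots, which is
$\rho-w^{-1}\rho$. Twisting by $w$ we obtain (a). We also see that the
invariants of $\n\cap w\n^-$ in $\rT_w\Delta$ have the character
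\begin{equation}\label{e7}
\dim V\cdot e^{w\xi-\rho}\cdot\mathrm{ch}\,U(\n^-\cap w\n^-).
\end{equation}
A nonzero map from $\Delta$ gives such an invariant of weight $\xi-\rho$.
This proves (b).

For (c), apply the above to $\fl$. By \eqref{e7}, the singular vectors of
$\rT_w\Delta_{\fl}$ form a simple $\h$-module of weight $\lambda$. So
$\rT_w\Delta_{\fl}$ has a simple socle of highest weight $\lambda$. It
also has the character of $\Delta_{\fl}$, and hence is isomorphic to
$\Delta_{\fl}^{\star}$. Now use (T1).
\end{proof}

\subsection{Reduction to adapted weights}\label{s4.3}

Order $\C$ lexicographically by real and imaginary parts, and put
$c^+=\max(c,-c)$. In the basic case call the pair $(\Phi^+,\xi)$
{\em adapted} if $(\xi,\beta)\geq0$ for all $\beta\in\Phi^+$. Then
$\Phi_{\xi}$ is the root system of a standard Levi subalgebra. For
$\q(n)$ call the pair adapted if $\xi_1^+\geq\dots\geq\xi_n^+$.

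\begin{lemma}\label{l10}
It is enough to prove Theorem~\ref{t2} for adapted pairs.
\end{lemma}

\begin{proof}
If the pair is not adapted, some simple root $\beta$ violates the
required inequality. If $\g$ is basic and $\beta$ is isotropic, apply the
odd reflection in $\beta$ to $\Phi^+$ and keep $\xi$. Since
$(\xi,\beta)\neq0$, this does not change the module $\Delta$. Otherwise
replace $\xi$ by $s\xi$, where $s$ is the reflection in the even root
$\alpha\in\{\beta,2\beta\}$. Each step preserves the validity of $(*)$
and lowers the number of positive roots which violate the inequality. So
it remains to compare $\Delta[\xi]$ with $\Delta[s\xi]$.

Both are induced from the Levi subalgebra $\fl$ of $\beta$, which is of
type $\mathfrak{sl}_2$, $\osp(1|2)$ or $\q(2)$. For this subalgebra $\xi$
is typical and $s\xi\neq\xi$. The structure of such Verma supermodules is
well known, see \cite{Mu,Ma}. If $\alpha$ is integral on $\Lambda$, one
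of $\Delta_{\fl}[\xi]$ and $\Delta_{\fl}[s\xi]$ embeds into the other
with finite dimensional cokernel. After induction the cokernel is small,
and Lemma~\ref{l8} applies.

If $\alpha$ is not integral, both $\fl$-modules are simple. Then
$\rT_s\Delta[\xi]\cong\Delta[s\xi]$ by Lemma~\ref{l9}(a) for $\fl$ and
(T1). Moreover, $s\cdot\lambda_0$ is again regular and dominant. By
\eqref{e6}, the bimodule of $\Delta[s\xi]$ with respect to
$s\cdot\lambda_0$ is $B_{\Delta[\xi]}$. So one module is balanced if and
only if the other is.
\end{proof}

From now on $(\Phi^+,\xi)$ is adapted.

\subsection{A lemma on weights}\label{s4.4}

Let $I$ be the set of simple roots of $\Phi^+$ which are roots of $\g_0$
and whose reflections fix $\xi$. Let $W_I$ be the group generated by
these reflections and $w_I$ its longest element. The roots in $I$ are
integral on $\Lambda$.

\begin{lemma}\label{l11}
Assume $(*)$. If $w\xi-\xi$ is a sum of roots from $\Phi^+\cap w\Phi^+$,
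then $w\in W_I$.
\end{lemma}

\begin{proof}
We first check that $W_I$ is the stabilizer of $\xi$. For $\q(n)$ this
holds because, by $(*)$, equal entries of $\xi$ are consecutive. In the
basic case the stabilizer is generated by the reflections in the even
roots of $\Phi_{\xi}$. The subalgebra of $\n$ corresponding to
$\Phi^+_{\xi}$ is generated by simple root vectors. By $(*)$ its odd part
is an ideal, so its even part is generated by the root vectors for $I$.
This gives the assertion. It remains to prove that $w\xi=\xi$.

Let $\g$ be of type $\gl$, $\osp$ or $\q$. There is an ordered basis
$e_1,\dots,e_r$ of $\h_0^*$ for which the positive roots are the roots of
the form $e_i-e_j$ with $i<j$, $e_i+e_j$, $e_i$ or $2e_i$. Each $e_i$ is
of kind $\epsilon$ or $\delta$, with
$(\epsilon,\epsilon)=1=-(\delta,\delta)$; for $\q(n)$ all are of kind
$\epsilon$. Give $e_i$ the label $(\xi,e_i)$. In the basic case the
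labels weakly decrease. For $\osp$ we may assume that they are
non-negative, changing the sign of $e_r$ if necessary.

Cut the basis into {\em runs}, that is, maximal intervals of constant
kind and label. For $\osp$ we disregard the final vectors with label
zero. By $(*)$, no two runs have the same kind and the same label. We
show by induction that $w$ preserves every run, which implies $w\xi=\xi$.

Suppose that $w$ preserves all runs before $K=\{e_p,\dots,e_q\}$, and let
$c$ be the coefficient of $\xi$ on $K$. Consider the coefficients of
$\xi$ at the vectors $e_j$, $j\geq p$, of the same kind as $K$, and for
$\osp$ also at the corresponding $-e_j$. By adaptedness, $c$ is the
largest or the smallest of them, and it occurs only on $K$. The sum
$\omega$ of the first $q$ coefficients is non-negative on $\Phi^+$. Both
$w\xi-\xi$ and $\xi-w^{-1}\xi$ are sums of positive roots, so
\[
\omega(w\xi)\geq\omega(\xi)\geq\omega(w^{-1}\xi).
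\]
If $c$ is the largest, the first inequality forces $wK=K$. If $c$ is the
smallest, the second one does.

Now let $\g$ be exceptional, and write $\gamma=w\xi-\xi=\sum_i\beta_i$
with $\beta_i\in\Phi^+\cap w\Phi^+$. All $(\xi,\beta_i)$ and
$(w\xi,\beta_i)$ are non-negative, and their sum is
$(w\xi,w\xi)-(\xi,\xi)=0$. So $\beta_i$ and $w^{-1}\beta_i$ lie in
$\Phi_{\xi}^+$. Take a $W$-invariant form $\langle\ ,\ \rangle$ which is
positive definite on the real span of the roots. Then
$\langle\xi,{}_-\rangle$ vanishes on the even roots of $\Phi_{\xi}$.
By $(*)$, the odd roots of $\Phi_{\xi}^+$ are isotropic. In the three
exceptional root systems, the sum or the difference of any two
non-proportional isotropic roots is a root. By $(*)$, for two such roots
in $\Phi_{\xi}^+$ it is the difference. So $\langle\xi,{}_-\rangle$ is
constant on the odd roots of $\Phi_{\xi}^+$. Hence
$\langle\gamma,\beta_i\rangle=
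\langle\xi,w^{-1}\beta_i\rangle-\langle\xi,\beta_i\rangle=0$ for all $i$,
and $\gamma=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}: sufficiency}\label{s4.5}

Assume $(*)$, and write $B=B_{\Delta}$ and $\tau=\tau_{\Delta}$. Let
$\fl$ be the standard Levi subalgebra with simple roots $I$. By
Lemma~\ref{l8}(a), the next two lemmas show that $\Delta$ is balanced.

\begin{lemma}\label{l12}
We have $d(\Delta)=\dim\HOM_{\fl}(\Delta_{\fl}^{\star},\Delta_{\fl})$.
\end{lemma}

\begin{proof}
For $N\in\tilde\cO_{\Lambda}$ with a Verma flag, put
\[
h(N)=\HOM_{U_0\text{-}U}\big(\cL(\Delta,N^{\star}),B^{\du}\big).
\]
Modules with a Verma flag have no extensions by modules with a dual Verma
flag. So $h$ is left exact on short exact sequences of such $N$.
Transposition identifies $C_{\Delta}$ with the $\mathrm{ad}$-finite
endomorphisms of the right $U$-module $B^{\du}$. By Lemma~\ref{l5} and
adjunction, for projective $P$ we get
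\begin{equation}\label{e8}
h(P)\cong\HOM_{U_0\text{-}R}(B_P,C_{\Delta})\cong\HOM_{\g_0}(P,\tau).
\end{equation}

Next, let $w\cdot\lambda_0\in\Lambda$. By (T1) and (T3), for every
finitely generated admissible $U_0$-$U$-bimodule $X$ we have, naturally,
\[
\Hom_{\g_0}\big(X\otimes_U\Delta,(\rT_wD)^{\star}\big)\cong
\Hom_{\g_0}\big(X\otimes_U\rT_{w^{-1}}\Delta,D^{\star}\big).
\]
Hence $\cL(\Delta,(\rT_wD)^{\star})\cong\cL(\rT_{w^{-1}}\Delta,D^{\star})$.
Now (T2) and Lemma~\ref{l5} give
$h(\tilde\Delta(w\cdot\lambda_0))\cong\HOM_{\g}(\Delta,\rT_{w^{-1}}\Delta)$.
By Lemmas~\ref{l9}(b) and~\ref{l11},
\begin{equation}\label{e9}
h(\tilde\Delta(w\cdot\lambda_0))=0\qquad\text{for }w\notin W_I.
\end{equation}

The number $d(\Delta)$ is the sum of the $\dim\HOM(P,\tau)$, where $P$
runs, up to parity, through the projective covers of the simple Verma
modules in $\tilde\cO_{\Lambda}$ with central character $\chi$. Such a
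$P$ is self-dual, and its Verma flag contains each Verma module of its
block once. By \cite{So}, the centre of $U_0$ maps onto
$\mathrm{End}(P)$, which is a local algebra with simple socle.

Let $H_I\in\h_0$ vanish on $I$ and equal $1$ on the other simple roots of
$\g_0$. On $W\cdot\lambda_0$, the real part of $H_I$ is maximal exactly
on $W_I\cdot\lambda_0$. So the factors $\tilde\Delta(w\cdot\lambda_0)$
with $w\in W_I$ form a submodule $P_I\subset P$, and $h(P)=h(P_I)$ by
\eqref{e9}. If $P$ is not in the block of $D$, then $P_I=0$.

If $P$ is in this block, then $P_I$ is the projective cover of
$\tilde\Delta(w_I\cdot\lambda_0)$. Indeed, taking the
$\lambda_0(H_I)$-eigenspace of $H_I$ is an exact functor from the block
to category $\cO$ for $\fl_0$. It commutes with $\star$, and its left
adjoint, parabolic induction, is exact. So both functors preserve
projectives. The eigenspace of $P$ is thus the indecomposable
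projective-injective module of its block, and it induces to $P_I$. By
\eqref{e8} we conclude that $d(\Delta)=\dim\HOM(P_I,\tau)$.

Being torsion-free, $\tau$ embeds into a sum of modules $P$ as above. The
part of $P$ killed by $\ker\chi$ has only one composition factor which is
not small, because $\mathrm{End}(P)$ has simple socle. This part contains
the dominant Verma submodule of $P$, and the quotient of $P$ by that
submodule is torsion-free. So the two coincide, and $\tau$ embeds into a
sum of dominant Verma modules. By BGG reciprocity,
$\dim\Hom(P_I,D)=1$. Therefore every map from $P_I$ to a dominant Verma
module factors through $\tilde\Delta(w_I\cdot\lambda_0)$, and the same
holds for maps to $\tau$. Using Lemma~\ref{l8}(c) and \eqref{e6}, we get
\[
d(\Delta)=\dim\HOM_{\g_0}(\tilde\Delta(w_I\cdot\lambda_0),\tau)
=\dim\HOM_{\g}(\rT_{w_I}\Delta,\Delta).
\]
By Lemma~\ref{l9}(c), the last two modules are induced from
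$\Delta_{\fl}^{\star}$ and $\Delta_{\fl}$. These have the same highest
weight, so morphisms between the induced modules are exactly those
induced from $\fl$.
\end{proof}

\begin{lemma}\label{l13}
We have $\dim\HOM_{\fl}(\Delta_{\fl}^{\star},\Delta_{\fl})\leq1$.
\end{lemma}

\begin{proof}
In the basic case $\fl$ is a Lie algebra and $\xi$ is fixed by its Weyl
group. So $\Delta_{\fl}$ is simple.

For $\q(n)$ write $\fl=\fl'\times\q(k)$, where $\q(k)$ corresponds to the
zero entries of $\lambda$. Then $\Delta_{\fl}=\Delta'\boxtimes\Delta''$,
with $\Delta''$ of highest weight $0$. On each factor of $\fl'$ the
weight is $(c,\dots,c)$ with $c\neq0$. Central characters determine the
odd power sums of a highest weight \cite{Se}, and no other weight has the
same odd power sums as $(c,\dots,c)$. So $\Delta'$ is simple, and
$\END(\Delta')=\END_{\h}(V)=\C$. We may thus assume that $\g=\fl=\q(k)$
and $\lambda=0$.

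Then $\Delta$ has rank $r=2^{k(k-1)/2}$ over $U(\n_0^-)$. We claim that
$r$ divides the rank of every subquotient $N$ of $\Delta$, even as an
ungraded module. The argument is the Clifford algebra argument familiar
from \cite{WZ}. Filter $U$ with $\g_1$ in degree $1$ and $\g_0$ in degree
$2$. Filter $N$ using a finite dimensional $\fb_0$-stable generating
subspace. Then $\mathrm{gr}\,N$ is a module over $S(\g_0/\fb_0)$ of the
same rank as $N$. It is acted on by the Clifford algebra of the form
$\g_1\times\g_1\to\g_0/\fb_0$ given by the bracket.

At a regular nilpotent matrix $z$, this form specializes to
$(x,y)\mapsto\mathrm{tr}(z(xy+yx))$. Its radical is $\{x:zx+xz=0\}$,
which has dimension $k$. So, over the field of fractions of
$S(\g_0/\fb_0)$, the form has rank at least $k^2-k$, and the Clifford
algebra contains a central simple algebra of degree $r$. This proves the
claim.

Thus $\Delta$ and $\Delta^{\star}$, as ungraded modules, each have
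exactly one composition factor which is not small. Since $\Delta$ is
torsion-free, this factor is its socle. The bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}: necessity}\label{s4.6}

Assume that $(*)$ fails. We first find $\fl$ and $w$ as in
Lemma~\ref{l9}(c) for which one of the following holds:
\begin{enumerate}[(i)]
\item $w$ is the reflection in a root which is not integral on $\Lambda$;
\item $\Delta_{\fl}$ has at least two composition factors which are not
small for $\fl$.
\end{enumerate}

For $\q(n)$, the weight $\xi$ has consecutive entries $c,-c,\dots,-c,c$
with $c\neq0$. We take the corresponding Levi subalgebra. The Verma
$\q(2)$-supermodule of highest weight $(c,-c)$ has two infinite
dimensional composition factors \cite{Ma}. Parabolic induction then gives
(ii).

Let $\g$ be basic. If $\Phi_{\xi}$ contains a non-isotropic odd simple
root $\beta$, take the Levi subalgebra of $\beta$. Then
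$\langle\lambda,(2\beta)^{\vee}\rangle=-\frac12$, so (i) holds.

Otherwise, choose a connected component of the Dynkin diagram of
$\Phi_{\xi}$ in which $(*)$ fails. We need a subdiagram with an odd node
$\beta$ whose longest Weyl group element makes all its positive roots
negative. Then (ii) holds, because $\Delta_{\fl}$ is an extension of two
modules induced from characters of $(\fb\cap\fl)+\g_{-\beta}$.

If the Weyl group of the component contains $-1$, we take the whole
component. This leaves the types $\gl$ and $\osp(2k|2l)$ with $k$ odd.
Record the positive system of the component by the word formed by the
kinds of $e_1,\dots,e_r$, as in Lemma~\ref{l11}.
\begin{itemize}
\item In type $\gl$, the word contains a segment
$\epsilon\delta\cdots\delta\epsilon$ or
$\delta\epsilon\cdots\epsilon\delta$. We take this segment; the longest
element reverses it.
\item In type $\osp$, suppose that the word ends with $\epsilon$. We take
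the whole component. The longest element differs from $-1$ by the sign
change of $e_r$, which preserves the positive roots.
\item Suppose that it ends with $\delta$ and $k\geq3$. We delete all
letters up to and including the first $\epsilon$. What remains is of type
$\osp(2k-2|2l')$ with $l'\geq1$, whose Weyl group contains $-1$.
\item Suppose that it ends with $\delta$ and $k=1$. As $(*)$ fails, the
word does not start with $\epsilon$. We take the segment
$\delta\epsilon\delta$, of type $\gl(1|2)$.
\end{itemize}

Now let $L$ be a simple submodule of $\Delta_{\fl}$. Since
$L^{\star}\cong L$, there is a map
$\Delta_{\fl}^{\star}\to\Delta_{\fl}$ with image $L$. By
Lemma~\ref{l9}(c) it induces a nonzero map $g:\rT_w\Delta\to\Delta$,
whose cokernel is induced from $\Delta_{\fl}/L$. Note that
$w\cdot\lambda_0\in\Lambda$, because $w\lambda-\lambda=\rho-w\rho$ is
integral.

Suppose that $\Delta$ is balanced. By \eqref{e6} and Lemma~\ref{l8}(c),
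$g=\mathrm{id}\otimes f$ for a nonzero map
$f:\tilde\Delta(w\cdot\lambda_0)\to D$. In case (i) there is no such map.
In case (ii), the cokernel of $f$ is small, and hence so is
$\mathrm{Coker}\,g=B_{\Delta}\otimes_R\mathrm{Coker}\,f$. But
$\Delta_{\fl}/L$ is not small, a contradiction. This completes the proof
of Theorem~\ref{t2}.\qed

\section{Examples}\label{s5}

\subsection{Lie algebras}

For a reductive Lie algebra, $U$ maps onto $\cL(\Delta,\Delta)$ for every
Verma module $\Delta$, see \cite[7.25]{Ja}. By Theorem~\ref{t1},
$\rF_{\Delta}$ is the Nakayama functor on $\cO_{\Lambda}$ for every Verma
module $\Delta$ in this category, including the singular and the simple
ones.

\subsection{The superalgebra $\gl(2|1)$}

For the standard Borel subalgebra every Verma supermodule gives the Serre
functor. Take instead the Borel subalgebra with two odd simple roots.
Then $\rho=0$, and $(*)$ fails exactly when $\lambda$ is orthogonal to
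all roots. For $\lambda=0$ the failure can be seen directly. We have
$U(\n^-)=\C\langle x,y\rangle/(x^2,y^2)$, and the radical of $\Delta$ is
the direct sum of the submodules $U(\n^-)x$ and $U(\n^-)y$. So
$d(\Delta)\geq2$ by Lemma~\ref{l8}(b). In particular, $\cL(M,M)$ cannot
be replaced by $U$ in Theorem~\ref{t1}.

\subsection{The remaining cases}

Theorem~\ref{t1} and Proposition~\ref{p6} apply to all quasi-reductive
$\g$ and all $\p$. For the tensor product over $U$, we have converted the
criterion into a complete list of weights only in the cases of
Theorem~\ref{t2}. We do not know such a list for proper parabolic
categories or for the other quasi-reductive superalgebras, where
Theorem~\ref{t3} gives a sufficient condition.

\end{document}
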